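# The sharp uniform gap for scl in 2-orbifolds, via Jørgensen's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Heuer proved that stable commutator length, relative to the boundary, has a uniform gap over all compact hyperbolic 2-orbifolds. Their constant is $1/36$, except for spheres with three cone points, where it is not made explicit. We give a short proof that the gap is at least $1/24$ in all cases, and we show that this constant is optimal. The proof combines Jørgensen's inequality with one area estimate.

## 1. Introduction

As in [CH, §2.3], a *2-orbifold* $B$ is a compact connected surface with finitely many cone points. It may be non-orientable and may have boundary. An element of $G=\pi_1(B)$ is *peripheral* if it is conjugate into the subgroup of a boundary circle.

An *admissible surface of degree $n\ge1$* for $g\in G$ is a compact oriented surface $S$ with a map to $K(G,1)$, such that some boundary circles represent powers of $g$ with total exponent $n$, and the others represent peripheral elements. Let $N(S)$ be $-\chi(S)$ after discarding discs and spheres. Relative stable commutator length has the standard description

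$$\operatorname{scl}_{(B,\partial B)}(g)=\inf_S\frac{N(S)}{2n},$$

where $\inf\emptyset=\infty$; see [C2, §2.6] and [Ch, Proposition 2.9]. For closed $B$ this is ordinary scl.

**Previous results.** Each word-hyperbolic group has a gap in scl, whose size depends on the group [CF]. The best uniform result I know is that of Chen and Heuer [CH, Theorem A]. There is a constant $C>0$ such that $\operatorname{scl}_{(B,\partial B)}$ takes no value in $(0,C)$ whenever the orbifold Euler characteristic $\chi_o(B)$ is negative. One may take $C=1/36$ unless $B$ is a sphere with three cone points. Their proof has three separate parts:

- For $\partial B\neq\emptyset$, they construct counting quasimorphisms and obtain $1/24$.
- For most closed $B$, they obtain $1/36$ from case-by-case splittings, the first part, the acylindrical gap theorem of [CFL], and their earlier work on graphs of groups.
- For spheres with three cone points, they use a thick–thin argument, a uniform systole bound, and an appendix on the existence of pleated surfaces.

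We prove the following stronger statement.

**Theorem.** *Let $B$ be a 2-orbifold with $\chi_o(B)<0$, and let $g\in\pi_1(B)$. If $g$ has finite order, is peripheral, or is conjugate to $g^{-1}$, then $\operatorname{scl}_{(B,\partial B)}(g)=0$. Otherwise*

$$\operatorname{scl}_{(B,\partial B)}(g)\ge\frac1{24}.$$

*Equality occurs for the sphere with cone points of orders $2,3,9$.*

**What is new.** The constant $1/24$ for closed orbifolds is new, as are its optimality and the single argument that replaces the three parts above. No result of [CH] is used.

Here is the argument when $g$ acts on $\mathbb H^2$ as a translation of length $\ell$. An admissible surface, after simplification, inherits a hyperbolic metric with boundary length at least $n\ell$. Jørgensen's inequality keeps neighbouring boundary lines at a distance $d$ with $2\sinh(d/2)\sinh\ell\ge1$. By an area estimate, this forces the boundary length to be at most $12N\ell$. So $n\le12N$.

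**Credit.** Bounding scl by the area of a pleated surface is Calegari's idea [C1], also used in the third part of [CH]. Pleated surfaces are due to Thurston, and we build them from labelled ideal triangulations as in, for example, [GS]. Lemma 2 is an estimate of the collar-lemma type; compare [Be, §11.6]. Lemma 3 is a form of the packing bound of Schmutz [S], Marshall–Martin [MM] and Bavard [Ba]. We prove both lemmas in full.

## 2. Standard facts

An isometry $g$ of $\mathbb H^2$ is *axial* if it is a translation or a glide reflection. It then has an axis and a translation length $\ell>0$, and we put

$$\lambda(g)=\begin{cases}\ell&\text{if $g$ is a translation,}\\ \ell+2&\text{if $g$ is a glide reflection.}\end{cases}$$

We regard $\operatorname{Isom}(\mathbb H^2)=\mathrm{PGL}_2(\mathbb R)$ as a subgroup of $\mathrm{PSL}_2(\mathbb C)$. We use four textbook facts.

**(J)** *Jørgensen's inequality* [J; Be, §5.4]. If $U,V\in\mathrm{SL}_2(\mathbb C)$ generate a non-elementary discrete group, then $|\operatorname{tr}^2U-4|+|\operatorname{tr}[U,V]-2|\ge1$.

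**(F)** In a discrete group, an element that fixes one end of the axis of another element fixes both ends [Be, §5.1]. In particular, distinct axes have no common end, and no end of an axis is a parabolic fixed point.

**(T)** Let $S$ be a compact connected oriented surface with nonempty boundary and $\chi(S)=-N<0$. An *essential arc* is a properly embedded arc that cuts off no disc. Its lifts join distinct boundary components of the universal cover $\widetilde S$. A family of disjoint, pairwise non-isotopic essential arcs has at most $3N$ members. A maximal family cuts the interior of $S$ into $2N$ ideal triangles.

**(H)** A 2-orbifold with $\chi_o<0$ has a complete finite-area hyperbolic structure in which each boundary circle becomes, as we choose, a cusp or a geodesic of any prescribed length; see [T2, §13.3].

## 3. Axes cannot be close

Let $A,A'$ be lines in $\mathbb H^2$ with ends $p,q$ and $p',q'$, all distinct. Define

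$$\kappa(A,A')=\min\frac{|p-p'|\,|q-q'|}{|p-q|\,|p'-q'|},\tag{1}$$

where the minimum is over the two ways of naming the ends of $A'$. This is Möbius invariant. Two lines at distance $d>0$ can be given the ends $\pm1$ and $\pm e^d$, so for them $\kappa=\sinh^2(d/2)$.

**Lemma 1.** *Let $A,A'$ be lines at distance $d>0$. Let $F:A\cup A'\to\mathbb H^2$ be 1-Lipschitz and isometric on each line, and suppose the image lines have no common end. Then $\kappa(FA,FA')\le\sinh^2(d/2)$.*

*Proof.* In the disc model,

$$\sinh\frac{d(x,y)}2=\frac{|x-y|}{\sqrt{(1-|x|^2)(1-|y|^2)}}.$$

So for interior points $p,q\in A$ and $p',q'\in A'$, the ratio in (1) is unchanged if each $|x-y|$ is replaced by $\sinh(d(x,y)/2)$. In that form, $F$ preserves the denominator and does not increase the numerator. Now let the four points tend to the ends. ∎

**Lemma 2.** *Let $G<\operatorname{Isom}(\mathbb H^2)$ be discrete, let $g\in G$ have axis $A$, and let $A'\ne A$ be a $G$-translate of $A$. Then*

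$$\kappa(A,A')\ge\frac1{4\sinh^2\lambda(g)}.$$

*Proof.* Normalize so that $g$ is given by $V=\operatorname{diag}(\mu,\mu^{-1})$, where $\mu^2=\pm e^{\ell}$. Put $s=(\mu-\mu^{-1})^2$. Choose $M\in\mathrm{SL}_2(\mathbb R)$ with $MA=A'$, and let $z$ be the product of its off-diagonal entries. The two ratios in (1) are $|z|$ and $|1+z|$. Reversing the order in which $M$ matches the ends replaces $z$ by $-1-z$. So we may assume $z\ge-\frac12$, and then $\kappa=|z|$.

The matrix $W=MVM^{-1}$ represents a $G$-conjugate of $g^{\pm1}$. Thus $\langle V,W\rangle$ is discrete, and it is non-elementary by (F). Multiplying out shows that

$$\operatorname{tr}(V^{-1}MVM^{-1})=2-sz,$$

and that the off-diagonal entries of $W$ have product $-sz(1+z)$. Put $U=V^{-1}W$ and $\tau=sz$. Applying the trace formula first to $M$ and then to $W$ gives

$$\operatorname{tr}U=2-\tau,\qquad \operatorname{tr}[U,V]=\operatorname{tr}(V^{-1}WVW^{-1})=2+\tau(\tau+s).$$

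So (J) reads

$$|\tau|\,\bigl(|4-\tau|+|\tau+s|\bigr)\ge1.\tag{2}$$

Suppose $g$ is a translation. Then $s=4\sinh^2(\ell/2)$ and $\tau+s=s(1+z)>0$. Either $|\tau|\ge1$, or the bracket in (2) equals $s+4$. In both cases

$$\kappa=\frac{|\tau|}{s}\ge\frac1{s(s+4)}=\frac1{4\sinh^2\ell}.$$

Suppose $g$ is a glide reflection. Then $|s|=2\cosh\ell+2$. Either $|\tau|\ge1$, or the bracket is at most $|s|+6$. In both cases

$$\kappa\ge\frac1{|s|(|s|+6)}\ge\frac1{(|s|+3)^2}.$$

Finally, $|s|+3\le7\cosh\ell\le2\sinh(\ell+2)$, because $2\sinh2>7$. ∎

## 4. The area estimate

**Lemma 3.** *Let $X$ be a complete connected oriented hyperbolic surface of area $2\pi N$, with compact geodesic boundary and possibly cusps. Let $\lambda>0$ and $u=1/(2\sinh\lambda)$. Suppose that whenever a lift of an essential arc joins two boundary lines of $\widetilde X$, their distance $d$ satisfies $\sinh(d/2)\ge u$. Then*

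$$\operatorname{length}(\partial X)\le12N\lambda.$$

*Proof.* Assume $\partial X\neq\emptyset$. View $\widetilde X$ as a convex region of $\mathbb H^2$, bounded by a locally finite family of lines at positive distances from each other.

From a point $x$ on a boundary line $A$, follow the inward perpendicular to the first point $p(x)$ that is as close to another boundary line as to $A$. Let $h(x)\in(0,\infty]$ be the distance travelled. The half-open segment $[x,p(x))$ consists of the points whose unique nearest boundary point is $x$. These segments are therefore disjoint, and they fill $\widetilde X$ outside countably many bisectors. Hence

$$2\pi N=\int_{\partial X}\sinh h(x)\,dx.\tag{3}$$

In particular $h$ is finite almost everywhere. Only countably many points are equidistant from three boundary lines. So for almost every $x\in A$, the point $p(x)$ has exactly two nearest lines, $A$ and $A'$. Call the ordered pair $(A,A')$ the *type* of $x$.

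The two perpendiculars from such a point $p(x)$ form an arc from $A$ to $A'$ with midpoint $p(x)$. Arcs with different midpoints are disjoint, and the deck group acts freely on the midpoints. So these arcs project to disjoint essential arcs in $X$. Inequivalent pairs $\{A,A'\}$ give non-isotopic arcs. By (T), applied to $X$ with its cusps truncated, there are **at most $6N$ types** up to deck transformations.

Fix a type $(A,A')$. Parametrize $A$ by signed distance $t$ from the foot of the common perpendicular of $A$ and $A'$, which has length $d$. If $x$ has this type, then $p(x)$ lies on the bisector of the two lines. The formula for a quadrilateral with three right angles gives

$$\tanh h(x)=\tanh(d/2)\cosh t\ \ge\ \frac{u\cosh t}{\sqrt{1+u^2}}.$$

Therefore $u|\sinh t|<1$ and

$$\sinh h(x)\ge f(t):=\frac{u\cosh t}{\sqrt{1-u^2\sinh^2t}}.$$

The function $f$ is even and increases with $|t|$, and

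$$\int_{-\lambda}^{\lambda}f(t)\,dt=2\arcsin(u\sinh\lambda)=\frac\pi3.$$

Put $m=f(\lambda)$. Then $m-f\ge0$ exactly on $[-\lambda,\lambda]$. So the integral of $m-\sinh h$ over the points of any one type is at most $2\lambda m-\pi/3$, which is positive. Summing over the types and using (3),

$$m\cdot\operatorname{length}(\partial X)-2\pi N\le6N\Bigl(2\lambda m-\frac\pi3\Bigr)=12N\lambda m-2\pi N.\qquad∎$$

## 5. The main inequality

**Proposition.** *Let $G<\operatorname{Isom}(\mathbb H^2)$ be discrete. Let $g\in G$ have axis $A$ and translation length $\ell$, and suppose $g$ is not conjugate to $g^{-1}$. Let $S$ be a compact oriented surface mapping to $K(G,1)$, whose boundary circles represent parabolic elements or powers of $g$, with total exponent $n$. Then*

$$n\ell\le12\,N(S)\,\lambda(g).$$

*Proof.* Let $\Omega\subset\partial\mathbb H^2$ consist of the $G$-orbit of the attracting end of $A$, together with all parabolic fixed points of $G$. No element of $G$ reverses $A$, since it would conjugate $g$ to $g^{-1}$. By (F), each translate of $A$ therefore has exactly one end in $\Omega$.

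Suppose $k\in G$ fixes a point $\xi\in\Omega$. In the upper half-plane with $\xi=\infty$, the map $k$ multiplies heights by a constant $e^{\beta(k)}$. If $\beta(k)\neq0$, then $k$ has an axis ending at $\xi$. By (F) this axis is a translate of $A$, so $k$ fixes no other point of $\Omega$. Thus $\beta(k)$ does not depend on the choice of $\xi$. The function $\beta$ is conjugation invariant and is a homomorphism on the stabilizer of each $\xi\in\Omega$. It vanishes on parabolic elements, and $\beta(g)=\ell$.

Call a compact oriented surface $S\to K(G,1)$ *good* if each boundary circle represents an element fixing a point of $\Omega$. Let $L(S)$ be the sum of $\beta$ over its boundary circles. The given surface is good and has $L(S)=n\ell$. So it suffices to prove

$$L(S)\le12\,N(S)\,\lambda(g)\quad\text{for every good }S.\tag{4}$$

We induct on $N=N(S)$. Both sides of (4) add over components, so let $S$ be connected. Closed surfaces, discs and annuli have $L=0$. So assume $\partial S\ne\emptyset$ and $N\ge1$.

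Let $\rho:\pi_1S\to G$ be the induced homomorphism. Since $S$ is good, we can label the boundary components of $\widetilde S$ by points of $\Omega$, equivariantly with respect to $\rho$.

**Case 1: some essential arc $\alpha$ has a lift joining two equal labels.**

Let $K$ be the union of $\alpha$ and the boundary circles it meets, and let $P$ be a regular neighbourhood of $K$. Every lift of $\alpha$ joins equal labels, so the labels are constant on each component of the preimage of $K$. Hence $\rho(\pi_1P)$ fixes a point of $\Omega$. Then $P$ is good and $\beta\circ\rho$ is a homomorphism on $\pi_1P$, so $L(P)=0$.

The complementary surface $S'=\overline{S\setminus P}$ is therefore good, with $L(S')=L(S)$. It is homeomorphic to $S$ cut along $\alpha$, so it has no disc components and $N(S')=N-1$. Now (4) follows by induction.

**Case 2: every lift of every essential arc joins distinct labels.**

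Take an ideal triangulation of the interior of $S$, as in (T). Each lifted triangle has three distinct labels. Choose a $\rho$-equivariant map $F:\operatorname{int}\widetilde S\to\mathbb H^2$ that sends each triangle homeomorphically onto the ideal triangle spanned by its labels. Such a map is defined one orbit at a time, first on edges and then on triangles. Pulling back the metric on each triangle gives $\operatorname{int}S$ a hyperbolic metric of area $2\pi N$, for which $F$ is 1-Lipschitz. Let $X$ be the metric completion of $\operatorname{int}S$.

We describe $X$ near each end, as in [T1, §3.4]. Fix an ideal vertex $v$ upstairs, with stabilizer generated by the boundary loop $\gamma$, and put $b=\beta(\rho(\gamma))$. Develop the triangles at $v$ in the upper half-plane with $v=\infty$, and put the label of $v$ at $\infty$ in the target. On each of these triangles, $F$ is an isometry fixing $\infty$, so it multiplies heights by a constant. Adjacent triangles share a vertical edge, so the constant is the same for all of them. Since $F\gamma=\rho(\gamma)F$, the deck transformation $\gamma$ multiplies heights by $e^b$.

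- If $b=0$, then $\gamma$ is a horizontal translation, and the end is a cusp.
- If $b\ne0$, the triangles accumulate on the vertical axis of $\gamma$, and completion adds a boundary geodesic of length $|b|$. The extension of $F$ to this axis is 1-Lipschitz and multiplies heights by a constant, so it is an isometry onto a vertical line. That line is $\rho(\gamma)$-invariant, so it is the translate of $A$ ending at the label of $v$.

Thus $X$ is a hyperbolic surface with geodesic boundary and possibly cusps, and

$$\operatorname{length}(\partial X)=\sum|b|\ge L(S).$$

Suppose a lift of an essential arc joins two boundary lines of $\widetilde X$ at distance $d$. Their labels differ, so $F$ maps them isometrically onto distinct translates $A_1,A_2$ of $A$. Lemmas 1 and 2 give

$$\sinh^2(d/2)\ge\kappa(A_1,A_2)\ge\frac1{4\sinh^2\lambda(g)}.$$

Lemma 3 now gives $\operatorname{length}(\partial X)\le12N\lambda(g)$, which proves (4). ∎

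## 6. Proof of the Theorem

If $g$ has finite order, is peripheral, or is conjugate to $g^{-1}$, then some disc or annulus is admissible for $g$. So its relative scl is $0$. Assume that none of these holds.

By (H), give $B$ a finite-area hyperbolic structure with a cusp for each boundary circle. Then $G=\pi_1(B)$ is a discrete group whose parabolic elements are exactly the nontrivial peripheral ones. So $g$ is axial, and the Proposition gives

$$\operatorname{scl}_{(B,\partial B)}(g)\ge\frac1{24}\cdot\frac{\ell}{\lambda(g)}.\tag{5}$$

If $g$ preserves orientation, the right side is $1/24$, as required.

**Glide reflections.** If $g$ reverses orientation, then $\lambda(g)=\ell+2$. The left side of (5) does not depend on the hyperbolic structure, so it suffices to find structures with $\ell$ arbitrarily large.

Write the underlying surface of $B$ as a holed sphere with cross-caps. The cores $x_1,\dots,x_j$ of the cross-caps are disjoint one-sided curves that avoid the cone points and have orientable complement. For any $r>0$ we can make them all geodesics of length $r$. To do so, cut along them, use (H) to give the new boundary circles length $2r$, and reglue each circle by its antipodal map.

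If $g$ is conjugate to a power of some $x_i$, then $\ell\ge r$, and we let $r\to\infty$.

Otherwise, consider the lifts of the $x_i$, which are disjoint lines in $\mathbb H^2$. The stabilizers of the complementary regions preserve orientation, so the axis of $g$ meets some lift $Y$, at a point $p$. The stabilizer of $Y$ is generated by a conjugate of some $x_i$, so $gY\ne Y$. Hence $\ell=d(p,gp)\ge d(Y,gY)$. Lemma 2, applied to the translation of length $2r$ along $Y$, gives

$$\sinh(\ell/2)\ge\frac1{2\sinh 2r},$$

and we let $r\to0$. This completes the proof of the lower bound.

**Sharpness.** Let $G=\langle a,b\mid a^2=b^9=(ab)^3=1\rangle$, the group of the sphere with cone points of orders $2,3,9$. Let $g=ab^5$.

Lift $a,b$ to $\mathrm{SL}_2(\mathbb R)$ with $\operatorname{tr}a=0$, $\operatorname{tr}ab=1$ and $\operatorname{tr}b=2\cos(\pi/9)$. The Cayley–Hamilton recursion gives $\operatorname{tr}(ab^k)=\sin(k\pi/9)/\sin(\pi/9)$. This exceeds $2$ for $k=5$, so $g$ has infinite order. The homomorphism $G\to\mathbb Z/3$ with $a\mapsto0$ and $b\mapsto1$ takes different values on $g$ and $g^{-1}$, so they are not conjugate. Hence $\operatorname{scl}(g)\ge1/24$.

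On the other hand, $g^2=ac$, where $c=b^5ab^5=b^5(ab)b^{-5}$. The relations $a^2=c^3=1$ give

$$g^{12}=(ac)^6=[\,acac^{-1},\ c^{-1}aca\,].$$

So a one-holed torus is admissible for $g$ with degree $12$, and $\operatorname{scl}(g)\le1/24$. ∎
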